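\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Klf}{\mathbf K^{\rm lf}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\FSym}{{\rm FSym}}
\newcommand{\Dih}{{\rm Dih}}
\newcommand{\Ex}{{\rm Ex}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}

\begin{document}

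\title{Universal locally finite groups in strong limit cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F50, 03C55; Secondary: 03E55, 03E75, 20E08}
\keywords{locally finite groups, universal models, amalgamation,
singular cardinals, strongly compact cardinals}

\begin{abstract}
We prove in ZFC that there is no universal locally finite group of
cardinality $\beth_\omega$, a case left open by Grossberg and Shelah in
1983. More generally, for an uncountable strong limit $\mu$ of cofinality
$\aleph_0$, a universal locally finite group of cardinality $\mu$ exists
iff every large enough regular cardinal below $\mu$ carries a uniform
$\aleph_1$-complete ultrafilter. Under GCH this determines all the
cardinals in which there is a universal locally finite group. The main
step is a construction of many pairwise non-amalgamable locally finite
extensions of one countable abelian group.
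\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}

A group is lf (locally finite) when its finitely generated subgroups are
finite. Let $\Klf_\lambda$ be the class of lf groups of cardinality
$\lambda$. A member of $\Klf_\lambda$ is \emph{universal} when every
member of $\Klf_\lambda$ embeds into it.

Hall \cite{Hal59} found a universal member of $\Klf_{\aleph_0}$, the
unique countable existentially closed lf group. Macintyre--Shelah
\cite{MS76} showed that this uniqueness fails in every uncountable
cardinal. Grossberg--Shelah \cite{GS83} then studied universality. They
proved that $\Klf_\lambda$ has no universal member if
$\lambda=\lambda^{\aleph_0}$, and that it has one if $\lambda$ is a strong
limit of cofinality $\aleph_0$ above a strongly compact cardinal. Later
Shelah \cite[2.17]{Sh1029} proved non-existence for regular $\lambda$
such that $\theta^+<\lambda<2^\theta$ for some regular $\theta$. Even
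under GCH, this leaves the following.

\begin{question}\label{q}
Does $\Klf_{\beth_\omega}$ have a universal member? What about the other
strong limit cardinals of cofinality $\aleph_0$ which are not above a
strongly compact cardinal?
\end{question}

This is \cite[Question 0.1(2)]{Sh1098} and
\cite[Problem 0.1(1)]{Sh1175}. In \cite[Question 0.22]{Sh312} Shelah asks
the related question of how many lf groups can be pairwise
non-amalgamable over a distinguished sequence. In \cite{Sh1175} he
characterizes existence in these cardinals by counting extensions of
indecomposable groups, and shows that if there is a universal member then
there is a canonical one. The question itself remained open.

\subsection{The Results}

We answer Question \ref{q} by finding the exact large cardinal assumption
which is needed.

\begin{theorem}\label{main}
For a strong limit cardinal $\mu>\cf(\mu)=\aleph_0$ the following are
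equivalent:
\begin{enumerate}
\item[(A)] $\Klf_\mu$ has a universal member;
\item[(B)] some lf group of cardinality $<2^\mu$ contains a copy of every
member of $\Klf_\mu$;
\item[(C)] every large enough regular $\kappa<\mu$ carries a uniform
$\aleph_1$-complete ultrafilter.
\end{enumerate}
\end{theorem}

Clause (C) implies that there is a measurable cardinal below $\mu$. A
strong limit $\lambda$ of uncountable cofinality satisfies
$\lambda=\lambda^{\aleph_0}$, and under GCH so does every $\lambda$ of
uncountable cofinality. Hence, together with \cite{GS83}, we get:

\begin{conclusion}\label{conc}
1) There is no universal lf group of cardinality $\beth_\omega$.

\noindent
2) Assume $\lambda>\aleph_0$, and $\lambda$ is a strong limit or GCH
holds. Then $\Klf_\lambda$ has a universal member iff
$\cf(\lambda)=\aleph_0$ and $\lambda$ satisfies clause (C).

\noindent
3) If GCH holds and there is no measurable cardinal, e.g.\ if
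$\mathbf V=\mathbf L$, then there is no uncountable universal lf group.
\end{conclusion}

Below the first weakly compact cardinal we need no assumption on cardinal
arithmetic from $\beth_\omega$ on.

\begin{theorem}\label{all}
If $\lambda\ge\beth_\omega$ and no cardinal $\le\lambda$ is weakly
compact, then $\Klf_\lambda$ has no universal member.
\end{theorem}

Both theorems rest on a strong failure of amalgamation. Call two
extensions $G_0,G_1$ of a group $K$ \emph{incompatible} when there are no
lf group $U$ and embeddings $f_i:G_i\to U$ which agree on $K$.

\begin{theorem}\label{amal}
Let $K$ be the countably infinite elementary abelian $2$-group. If a
regular uncountable $\kappa$ carries no uniform $\aleph_1$-complete
ultrafilter, then $K$ has $2^\kappa$ pairwise incompatible lf extensions,
each of cardinality $\le2^\kappa$.
\end{theorem}

The idea is as follows. An lf amalgam colours pairs of involutions, one
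from each side, by the order of their product. In \S1 we define
\emph{threads}, which are $\omega$-sequences of finitely many guesses at
such a colouring. In \S2 we attach to each thread two finite sets of
automorphisms of a tree, one for each side. If the $k$-th guesses are
correct, then the subgroup of the amalgam generated by the two sets passes
from level $k$ of the tree to level $k+1$. So a thread whose guesses are
all correct gives an infinite finitely generated subgroup. In \S3 we
deduce the non-existence results. In \S4 we prove (C)$\Rightarrow$(A), a
local form of the existence theorem of \cite{GS83}. In \S5 we draw
further conclusions and state what remains open.

Several ideas come from earlier work. The use of disjoint stationary sets,
with the higher of two objects colouring the lower one, follows Hajnal's
work on products of graphs \cite{Haj85}. The test families of \S(1B)
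belong to the theory of incompactness of powers of $\omega$, due to
\L o\'s, Mycielski, Mr\'owka and others; see \cite{My64}, \cite{Li13}.
Storing many elements in the coordinates of one element of a wreath
product goes back to Neumann--Neumann \cite{NN59}, and automorphisms
defined by recursion along a ray of a tree are familiar from Grigorchuk
\cite{Gr80}. Passing from non-amalgamation to non-universality by counting
embeddings is the method of \cite{GS83} and \cite{Sh1175}.

\subsection{Preliminaries}

\begin{notation}
1) Permutations act from the right, $g^h=h^{-1}gh$, and the unit is $1$.
$\FSym(I)$ is the group of permutations of $I$ with finite support.

\noindent
2) A group is \emph{Boolean} when it satisfies the law $x^2=1$. Such a
group is abelian and lf.

\noindent
3) An ultrafilter on a regular $\kappa$ is \emph{uniform} when it contains
all end segments. Let $\Theta$ be the class of regular uncountable
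cardinals which carry no uniform $\aleph_1$-complete ultrafilter.

\noindent
4) For an ultrafilter $D$ on $I$, a function $v:I\to\omega$ is
\emph{$D$-unbounded} when $\{\beta:v(\beta)>m\}\in D$ for all $m<\omega$.
Such a $v$ exists iff $D$ is not $\aleph_1$-complete.
\end{notation}

The class of lf groups is closed under subgroups, quotients, direct sums,
directed unions and group extensions; see \cite{KW73}. Beyond this and
textbook set theory \cite{Je03}, Theorems \ref{main} and \ref{all} use
only the following.

\begin{fact}\label{facts}
1) (\cite{GS83}) If $\lambda=\lambda^{\aleph_0}$ is infinite, then
$\Klf_\lambda$ has no universal member.

\noindent
2) (\cite[Theorem 0.1]{Sh460}) If $\lambda\ge\beth_\omega$, then for every
large enough regular $\rho<\beth_\omega$ there is a family of $\lambda$
subsets of $\lambda$, each of cardinality $\rho$, such that every subset
of $\lambda$ of cardinality $\rho$ is covered by fewer than $\rho$ of
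them.
\end{fact}

Neither part is needed for (A)$\Leftrightarrow$(C) in Theorem \ref{main}.

\section{Threads}

This section is combinatorial. We look for many sets of threads such that
each set guesses every colouring, while threads from different sets make
wrong guesses about one fixed colouring $\mathbf c$.

\subsection{The Framework}

\begin{convention}
In \S1 and \S2, $\kappa$ is a regular uncountable cardinal.
\end{convention}

\begin{definition}\label{thread}
1) Let $P=\kappa\times{}^\kappa\omega$. For $p=(\alpha,v)$ and
$p'=(\alpha',v')$ in $P$ let
\[
\mathbf c(p,p')=\max\{v(\alpha'),v'(\alpha)\}.
\]

\noindent
2) A \emph{$k$-pattern} is a triple
$\pi=(N,\langle m_\ell:\ell<N\rangle,\cP)$, where $N$ and the $m_\ell$ are
positive integers, and $\cP$ is a family of subsets of $\{0,\dots,N-1\}$
any $k+1$ members of which (not necessarily distinct) have a common
element. Let $\Pi_k$ be the countable set of $k$-patterns.

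\noindent
3) A \emph{thread} $e$ specifies for each $k<\omega$:
\begin{enumerate}
\item[(a)] an ordinal $\alpha_k(e)<\kappa$;
\item[(b)] a $k$-pattern $\pi_k(e)=(N,\langle m_\ell:\ell<N\rangle,\cP)$;
\item[(c)] functions $v_{k,\ell}\in{}^\kappa\omega$ for $\ell<N$.
\end{enumerate}
We write $m_{k,\ell}(e)=m_\ell$ and
$p_{k,\ell}(e)=(\alpha_k(e),v_{k,\ell})\in P$. The $k$-th
\emph{exceptional set} of $e$ is
\[
\Ex_k(e)=\bigl\{\beta<\kappa:\{\ell<N:v_{k,\ell}(\beta)>m_\ell\}
\notin\cP\bigr\}.
\]

\noindent
4) Threads $e,e'$ are \emph{separated at $k$} when
$\alpha_k(e')\notin\Ex_k(e)$ or $\alpha_k(e)\notin\Ex_k(e')$. They are
\emph{separated} when this holds for every large enough $k$.

\noindent
5) A set $E$ of threads is \emph{rich} when for every
$o:\omega\times P\to\omega\setminus\{0\}$ there is $e\in E$ such that
$m_{k,\ell}(e)=o(k,p_{k,\ell}(e))$ for all $k$ and $\ell$.
\end{definition}

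\begin{observation}\label{wrong}
Let $\pi=(N,\bar m,\cP)\in\Pi_k$. Suppose we are given at most $k+1$ pairs
$(e,e')$ of threads, each separated at $k$ and satisfying
$\pi_k(e)=\pi_k(e')=\pi$. Then for some $\ell<N$ all the given pairs
satisfy $\mathbf c(p_{k,\ell}(e),p_{k,\ell}(e'))>m_\ell$.
\end{observation}

\begin{proof}
For each pair, the set of $\ell$ satisfying the inequality includes a
member of $\cP$, by the definitions of $\Ex_k$ and $\mathbf c$. These
members have a common element. If no pair is given, take $\ell=0$.
\end{proof}

\subsection{There are Many Rich Sets}

\begin{definition}
A \emph{test family} for $\kappa$ is a set $\cV\subseteq{}^\kappa\omega$,
closed under the pointwise maximum of two functions, which has a
$D$-unbounded member for every uniform ultrafilter $D$ on $\kappa$.
\end{definition}

\begin{claim}\label{cover}
Let $\cV$ be a test family, $o:\cV\to\omega$ and $k<\omega$. Then there
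are $\gamma<\kappa$, $N\ge1$ and $v_0,\dots,v_{N-1}\in\cV$ such that: for
all $\beta_0,\dots,\beta_k\in[\gamma,\kappa)$ there is $\ell<N$ with
$v_\ell(\beta_j)>o(v_\ell)$ for every $j\le k$.
\end{claim}

\begin{proof}
Otherwise the sets $[\gamma,\kappa)^{k+1}$ for $\gamma<\kappa$, together
with the sets
\[
C_v=\{\bar\beta\in\kappa^{k+1}:v(\beta_j)\le o(v)\text{ for some }
j\le k\}\qquad(v\in\cV),
\]
have the finite intersection property. Let $D$ be an ultrafilter
containing them all. Its projections $D_0,\dots,D_k$ are uniform
ultrafilters on $\kappa$. Taking a maximum of $k+1$ members of $\cV$, we
get $v\in\cV$ which is $D_j$-unbounded for every $j\le k$. Then the
complement of $C_v$ belongs to $D$, a contradiction.
\end{proof}

\begin{claim}\label{rich}
If $\cV$ is a test family for $\kappa$, then there are sets $E_\xi$
$(\xi<\kappa)$ of threads such that:
\begin{enumerate}
\item[(a)] $|E_\xi|\le(\kappa+|\cV|)^{\aleph_0}$;
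\item[(b)] if $\xi\ne\zeta$, $e\in E_\xi$ and $e'\in E_\zeta$, then $e,e'$
are separated;
\item[(c)] each $E_\xi$ is rich.
\end{enumerate}
\end{claim}

\begin{proof}
Let $T_\xi$ $(\xi<\kappa)$ be pairwise disjoint stationary subsets of
$\{\delta<\kappa:\cf(\delta)=\aleph_0\}$. Let $E_\xi$ consist of the
threads $e$, with all $v_{k,\ell}$ in $\cV$, such that for some
$\delta(e)\in T_\xi$:
\begin{enumerate}
\item[$(*)$] $\langle\alpha_k(e):k<\omega\rangle$ is strictly increasing
with limit $\delta(e)$, and $\Ex_k(e)\subseteq\delta(e)$ for every $k$.
\end{enumerate}
Clause (a) is clear. In clause (b) we have $\delta(e)\ne\delta(e')$, say
$\delta(e)<\delta(e')$. For large $k$ we have
$\alpha_k(e')\ge\delta(e)$, hence $\alpha_k(e')\notin\Ex_k(e)$.

For clause (c), let $o$ be given. For each $k<\omega$ and $\alpha<\kappa$
apply \ref{cover} to $k$ and the function $v\mapsto o(k,(\alpha,v))$,
getting $\gamma(k,\alpha)$ and $v_0,\dots,v_{N-1}$. Put
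$m_\ell=o(k,(\alpha,v_\ell))$ and
\[
\cP=\bigl\{\{\ell<N:v_\ell(\beta)>m_\ell\}:
\gamma(k,\alpha)\le\beta<\kappa\bigr\}.
\]
By \ref{cover}, $(N,\bar m,\cP)$ is a $k$-pattern. As $T_\xi$ is
stationary, there is $\delta\in T_\xi$ such that
$\gamma(k,\alpha)<\delta$ for all $k<\omega$ and $\alpha<\delta$. Choose
$\alpha_k$ strictly increasing with limit $\delta$. Let $e$ use at stage
$k$ the ordinal $\alpha_k$ and the pattern and functions chosen for
$(k,\alpha_k)$. Then $\Ex_k(e)\subseteq\gamma(k,\alpha_k)\subseteq\delta$,
so $e\in E_\xi$, and $e$ is as required for $o$.
\end{proof}

Part (2) of the next claim is used only for Theorem \ref{all}. Results of
this kind are known (see \cite{My64}, \cite{Li13}); we include the proof.

\begin{claim}\label{test}
1) If $\kappa\in\Theta$, then ${}^\kappa\omega$ is a test family for
$\kappa$.

\noindent
2) If $\chi=\beth_\alpha$, $\alpha>0$, and no cardinal $\le\chi$ is weakly
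compact, then $\chi^+$ has a test family of cardinality $\le\chi^+$.
\end{claim}

\begin{proof}
1) By the definitions.

\noindent
2) First,
\begin{enumerate}
\item[$(*)_1$] there is a family of $\le\chi$ maps, each from $\chi$ into
a set $I$ with $2^{|I|}\le\chi$, such that every non-principal ultrafilter
$D$ on $\chi$ has a non-principal image under one of them.
\end{enumerate}
[Why? If $\chi=2^\theta$, identify $\chi$ with ${}^\theta2$. For
$\eta\in{}^\theta2$ let $h_\eta(\nu)$ be the first place where $\nu$
differs from $\eta$, with $h_\eta(\eta)=\theta$. If $\eta$ is the
coordinatewise limit of $D$, then no fibre of $h_\eta$ is in $D$.

If $\chi$ is a singular strong limit, use the maps
$\beta\mapsto\min\{\beta,\gamma\}$ for $\gamma<\chi$, and one map into
$\cf(\chi)$ with bounded fibres. One of the former works if $D$ contains a
bounded set, and the latter works otherwise.

If $\chi$ is inaccessible, identify it with the set of nodes of a
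$\chi$-Aronszajn tree. For $\gamma<\chi$ let $h_\gamma$ fix the nodes of
level $\le\gamma$ and send every other node to its predecessor of level
$\gamma$. If all the images $h_\gamma(D)$ are principal, then each level
has a node whose cone is in $D$. These nodes form a branch of length
$\chi$, a contradiction.]

No cardinal $\le\chi$ is measurable, so the non-principal images in
$(*)_1$ are not $\aleph_1$-complete. Composing with all maps
$I\to\omega$ we get:
\begin{enumerate}
\item[$(*)_2$] some $\cV_0\subseteq{}^\chi\omega$ of cardinality
$\le\chi$ has a $D$-unbounded member for every non-principal ultrafilter
$D$ on $\chi$.
\end{enumerate}
For $\beta<\chi^+$ choose a one-to-one $j_\beta:\beta\to\chi$. For
$\gamma<\chi^+$ define $g_\gamma:\chi^+\to\chi$ by
$g_\gamma(\beta)=j_\beta(\gamma)$ if $\beta>\gamma$, and
$g_\gamma(\beta)=0$ otherwise. Let $D$ be a uniform ultrafilter on
$\chi^+$. Any two of the $g_\gamma$ differ at every point of an end
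segment, so at most $\chi$ of the images $g_\gamma(D)$ are principal.
Hence the closure of $\{v\circ g_\gamma:v\in\cV_0,\ \gamma<\chi^+\}$ under
maxima is a test family.
\end{proof}

\section{Constructing incompatible extensions}

All the extensions of $K$ will be subgroups of one permutation group. In
\S(2A) we define them. In \S(2B) we show that separated threads give lf
groups, and in \S(2C) that rich sets prevent amalgamation.

\subsection{The Groups}

For $m\ge1$ let
$\Dih_m=\langle s_0,s_1\mid s_0^2,\ s_1^2,\ (s_0s_1)^{m+1}\rangle$. This
group has order $2(m+1)$, and in it $(s_0s_1)^m\ne1$.

\begin{claim}\label{Lambda}
There is an lf group $\Lambda$, generated by elements $a^i_p$
$(i<2,\ p\in P)$, such that:
\begin{enumerate}
\item[(a)] for each $i<2$ the group $\langle a^i_p:p\in P\rangle$ is
Boolean;
\item[(b)] if $A_0,A_1\subseteq P$ are finite, $m\ge1$, and
$\mathbf c(p,p')>m$ for all $(p,p')\in A_0\times A_1$, then some
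homomorphism $\Lambda\to\Dih_m$ maps $a^i_p$ to $s_i$ whenever $i<2$ and
$p\in A_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Take the Cartesian product of the groups $\Dih_m$ over all triples
$(A_0,A_1,m)$ as in (b). Let the coordinate of $a^i_p$ at such a triple be
$s_i$ if $p\in A_i$, and $1$ otherwise. Let $\Lambda$ be the subgroup
which these elements generate. Then (a) and (b) hold.

Let $Q\subseteq P$ be finite, let $L=\langle a^i_p:i<2,\ p\in Q\rangle$,
and let $M\ge1$ bound $\mathbf c$ on $Q\times Q$. Consider the projection
of $L$ to the coordinate $(A_0,A_1,m)$. If both $A_0$ and $A_1$ meet $Q$,
then $m<M$. Otherwise the image has order $\le2$. So all the kernels have
index $\le2M$ in $L$. A finitely generated group has only finitely many
such subgroups, and the kernels have trivial intersection. Hence $L$ is
finite.
\end{proof}

\begin{definition}\label{levels}
Let $k<\omega$.

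\noindent
1) $Z_k$ is the free right $\bbF_2[\Lambda]$-module with basis
\[
u_{\pi,\ell,j}\qquad
(\pi=(N,\bar m,\cP)\in\Pi_k,\ \ \ell<N,\ \ 0\le j\le2m_\ell).
\]
For $\pi\in\Pi_k$ let
$x_\pi=\sum_{\ell<N}(u_{\pi,\ell,0}+u_{\pi,\ell,2m_\ell})$, so
$x_\pi\ne0$. The level $k$ will be clear from the context.

\noindent
2) $\Omega_k$ is the disjoint union of $Z_k$, $\{r\}$ and
$\{q_n:n<\omega\}$.

\noindent
3) For $x\in Z_k$ let $t(x)$ be the translation of $Z_k$ by $x$. The
translations and the elements of $\Lambda$ act on $\Omega_k$, fixing $r$
and every $q_n$. Note that $t(x)^a=t(xa)$ for $a\in\Lambda$.

\noindent
4) $\Gamma_k$ is the subgroup of $\Sym(\Omega_k)$ generated by the
translations, $\Lambda$ and $\FSym(\Omega_k)$. It is lf, being an
extension of $\FSym(\Omega_k)$ by a quotient of $Z_k\rtimes\Lambda$.
\end{definition}

\begin{definition}\label{tree}
1) Let $X_k=\prod_{j\ge k}\Omega_j=\Omega_k\times X_{k+1}$. We say that
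$g\in\Sym(X_k)$ has \emph{top} $h\in\Sym(\Omega_k)$ and \emph{sections}
$g_y\in\Sym(X_{k+1})$ $(y\in\Omega_k)$ when
$(y,\eta)g=(yh,\eta g_y)$ for all $y,\eta$. We identify $h\in\Gamma_k$
with the permutation of $X_k$ which has top $h$ and trivial sections.

\noindent
2) For $H\le\Sym(X_{k+1})$ let $H\wr\Gamma_k$ be the group of permutations
of $X_k$ with top in $\Gamma_k$ and sections in $H$, all but finitely many
of them trivial. If $H$ is lf, then so is $H\wr\Gamma_k$.

\noindent
3) For $g\in\Sym(X_{k+1})$ let $d_k(g)\in\Sym(X_k)$ have trivial top,
section $g$ at $q_0$ and at $q_1$, and trivial sections elsewhere. Let
$\eps_0$ be the identity map and $\eps_{k+1}=\eps_k\circ d_k$. So $\eps_k$
embeds $\Sym(X_k)$ into $\Sym(X_0)$.

\noindent
4) $K$ is the subgroup of $\Sym(X_0)$ generated by the elements
$\eps_k(t(u))$, where $k<\omega$ and $u$ is one of the basis elements
$u_{\pi,\ell,j}$ of $Z_k$.
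\end{definition}

\begin{observation}\label{K}
For non-zero $x\in Z_k$ the support of $\eps_k(t(x))$ is
$\{q_0,q_1\}^k\times Z_k\times X_{k+1}$. These sets are disjoint for
different $k$. Hence $K$ is a countably infinite Boolean group, so it is
the group of Theorem \ref{amal}.
\end{observation}

Let $\sigma_n$ be the product of the transpositions $(q_j\ q_{j+1})$ over
the even $j<n$, and let $\tau_n$ be their product over the odd $j<n$.

\begin{definition}\label{lists}
Let $e$ be a thread, $i<2$ and $k<\omega$. Write
$\pi=\pi_k(e)=(N,\bar m,\cP)$ and $p_\ell=p_{k,\ell}(e)$.

\noindent
1) $Y_k(i,e)$ is the following finite list of elements of $\Gamma_k$:
\begin{enumerate}
\item[(a)] $a^i_{p_\ell}$, for $\ell<N$;
\item[(b)] $t(u_{\pi,\ell,j}\,a^i_{p_\ell}+u_{\pi,\ell,j+1})$, for
$\ell<N$ and $j<2m_\ell$ with $j\equiv i\pmod 2$;
\item[(c)] the transpositions $(0\ r)$ and $(x_\pi\ q_0)$, where $0$ is
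the zero of $Z_k$;
\item[(d)] $\sigma_n$ and $\tau_n$, where $n=n_{k+1}(i,\pi_{k+1}(e))$ is
defined in part (2).
\end{enumerate}

\noindent
2) Each entry has a name. The name of an entry in (a), (b) or (c) consists
of $i$, $\pi$ and the place of the entry in the list. The entries in (d)
are named ``$\sigma$'' and ``$\tau$'', whatever $i$, $\pi$ and $n$ are.
For each $k$ fix, independently of $e$, a one-to-one numbering of the
countably many names by integers $\ge2$. The number of the name of an
entry is its \emph{address}. The set of addresses occurring in $Y_k(i,e)$
depends only on $(k,i,\pi)$; let $n_k(i,\pi)$ be its maximum. (So clause
(d) is not circular.)

\noindent
3) We define $z_k(i,e)\in\Sym(X_k)$. Suppose a sequence in $X_k$ begins
with $j\ge0$ letters $r$ followed by $q_n$, and $Y_{k+j+1}(i,e)$ has an
entry with address $n$. Then $z_k(i,e)$ applies this entry to the next
letter, which lies in $\Omega_{k+j+1}$, and changes no other letter. All
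other sequences are fixed.

\noindent
4) $S_k(i,e)$ is the finite subset of $\Sym(X_k)$ consisting of
$z_k(i,e)$ and the entries of $Y_k(i,e)$.
\end{definition}

\begin{observation}\label{z}
1) $z_k(i,e)$ has trivial top. Its section at $r$ is $z_{k+1}(i,e)$. Its
section at $q_n$ is the entry of $Y_{k+1}(i,e)$ with address $n$, if there
is one. Its other sections, including those at $q_0$ and $q_1$, are
trivial.

\noindent
2) The group $B_k$ generated by the $z_k(i,e)$, for all $i<2$ and all
threads $e$, is Boolean.
\end{observation}

\begin{proof}
1) By the definition.

\noindent
2) Fix a level and an address. The entries with this address, as $(i,e)$
varies, generate a Boolean group. In clause (a) this holds by
\ref{Lambda}(a), as the address determines $i$. In clause (b) the entries
are translations. In clause (c) the address determines the entry. In
clause (d), all the $\sigma_n$ are products of transpositions from one
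family of disjoint transpositions, and likewise all the $\tau_n$.

The sets of sequences beginning with $j$ letters $r$ followed by $q_n$ are
pairwise disjoint and $B_k$-invariant. By the previous paragraph $B_k$
acts on each of them as a Boolean group, and it fixes all other sequences.
\end{proof}

\begin{definition}\label{G}
For sets $E^0,E^1$ of threads, $G(E^0,E^1)$ is the subgroup of $\Sym(X_0)$
generated by $K$ and the sets $S_0(i,e)$ for $i<2$ and $e\in E^i$. Its
cardinality is at most $|E^0|+|E^1|+\aleph_0$.
\end{definition}

\subsection{Local Finiteness}

We show that, given finitely many generators, at some level their lists
cannot move $r$ to any $q_n$. At that level the sections of the $z_k(i,e)$
at $r$ are never multiplied with their other sections.

\begin{claim}\label{block}
Let $\Phi$ be a finite set of pairs $(i,e)$ and let $k\ge|\Phi|^2$. Assume
that $e,e'$ are separated at $k$ whenever $(0,e),(1,e')\in\Phi$. Then
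$H=\langle S_k(i,e):(i,e)\in\Phi\rangle$ is finite.
\end{claim}

\begin{proof}
Let $W$ be the $\bbF_2[\Lambda]$-submodule of $Z_k$ generated by the
vectors which appear in clause (b) of the lists $Y_k(i,e)$ for
$(i,e)\in\Phi$.
\begin{enumerate}
\item[$(*)_1$] $x_\pi\notin W$ for every $\pi\in\Pi_k$.
\end{enumerate}
[Why? Let $\pi=(N,\bar m,\cP)$ and
$\Phi_\pi=\{(i,e)\in\Phi:\pi_k(e)=\pi\}$. Apply \ref{wrong} to the pairs
$(e,e')$ with $(0,e),(1,e')\in\Phi_\pi$, getting $\ell<N$. Then the sets
$A_i=\{p_{k,\ell}(e):(i,e)\in\Phi_\pi\}$ and the number $m=m_\ell$ are as
in \ref{Lambda}(b). The resulting homomorphism $\Lambda\to\Dih_m$ makes
$\bbF_2[\Dih_m]$ a right $\bbF_2[\Lambda]$-module.

Let $b_j=s_0s_1s_0\cdots$ be the alternating product with $j$ factors.
Define a module homomorphism $\psi:Z_k\to\bbF_2[\Dih_m]$ by
$\psi(u_{\pi,\ell,j})=b_j$ for our $\pi$ and $\ell$, sending all other
basis elements to $0$. If $(i,e)\in\Phi_\pi$, $p=p_{k,\ell}(e)$, $j<2m$
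and $j\equiv i\pmod2$, then
\[
\psi(u_{\pi,\ell,j}\,a^i_p+u_{\pi,\ell,j+1})=b_js_i+b_{j+1}=0.
\]
The other generators of $W$ involve only basis elements which are sent to
$0$. So $\psi(W)=0$, whereas $\psi(x_\pi)=1+(s_0s_1)^m\ne0$.]
\begin{enumerate}
\item[$(*)_2$] For $(i,e)\in\Phi$, every entry of $Y_k(i,e)$ maps
$O=W\cup\{r\}$ onto itself.
\end{enumerate}
[Why? For clauses (a) and (b), by the choice of $W$. The transposition
$(0\ r)$ exchanges two points of $O$. By $(*)_1$, $(x_\pi\ q_0)$ fixes $O$
pointwise, and so do $\sigma_n$ and $\tau_n$.]

Let $M$ be the set of permutations of $X_k$ such that:
\begin{itemize}
\item the top is in $\Gamma_k$ and maps $O$ onto itself;
\item the sections at points of $O$ are in $B_{k+1}$;
\item the other sections are in $\Gamma_{k+1}$;
\item only finitely many sections are non-trivial.
\end{itemize}
Then $M$ is a group. It is an extension of a direct sum of copies of
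$B_{k+1}$ and $\Gamma_{k+1}$ by a subgroup of $\Gamma_k$, so it is lf by
\ref{z}(2). By $(*)_2$ and \ref{z}(1) we have $H\le M$, and $H$ is
finitely generated.
\end{proof}

\begin{claim}\label{lf}
If every $e\in E^0$ is separated from every $e'\in E^1$, then $G(E^0,E^1)$
is lf.
\end{claim}

\begin{proof}
Take finitely many of the generators of $K$, and a finite set $\Phi$ of
pairs $(i,e)$ with $e\in E^i$. Choose $k$ as in \ref{block} and larger
than the levels of these generators of $K$. Let $H_k$ be the group $H$ of
\ref{block}, and let $H_j=H_{j+1}\wr\Gamma_j$ for $j<k$. All these groups
are lf.

By \ref{z}(1) and downward induction on $j\le k$, we have
$S_j(i,e)\subseteq H_j$ for $(i,e)\in\Phi$. Also $\Gamma_j\le H_j$ and
$d_j(H_{j+1})\le H_j$ for $j<k$, hence $\eps_j(\Gamma_j)\le H_0$ for
$j<k$. So the lf group $H_0$ contains the chosen generators of $K$ and
includes $S_0(i,e)$ for all $(i,e)\in\Phi$.
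\end{proof}

\subsection{Failure of Amalgamation}

The next claim says that $t(x_\pi)$ suffices for passing to the next
level. Only one side $i$ is involved in it.

\begin{claim}\label{next}
Let $e$ be a thread, $i<2$, $k<\omega$ and $\pi=\pi_k(e)$. Then
\[
d_k(S_{k+1}(i,e))\subseteq\langle S_k(i,e),\ t(x_\pi)\rangle.
\]
\end{claim}

\begin{proof}
Let $L$ be the group on the right, $z=z_k(i,e)$ and
$n=n_{k+1}(i,\pi_{k+1}(e))$. The group
$\langle\sigma_n,\tau_n\rangle\le L$ fixes $x_\pi$ and is transitive on
$\{q_0,\dots,q_n\}$. As $(x_\pi\ q_0)\in L$, we get $(x_\pi\ q_j)\in L$
for all $j\le n$. Also $(x_\pi\ r)=(0\ r)^{t(x_\pi)}\in L$. Hence $L$
contains every transposition of two points of $\{r,q_0,\dots,q_n\}$.

Let $g\in S_{k+1}(i,e)$. By \ref{z}(1), $g$ is the section of $z$ at some
$y\in\{r,q_2,\dots,q_n\}$. Every section of $z$ has square $1$, and the
sections at $q_0,q_1$ are trivial. So $z\,z^{(y\ q_0)}$ has trivial top,
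section $g$ at $y$ and at $q_0$, and trivial sections elsewhere. Therefore
\[
d_k(g)=\bigl(z\,z^{(y\ q_0)}\bigr)^{(y\ q_1)}\in L.\qedhere
\]
\end{proof}

\begin{claim}\label{incomp}
Let $E$ be rich. For $i<2$ let $G_i\le\Sym(X_0)$ include $K$ and every
$S_0(i,e)$ with $e\in E$. Then $G_0,G_1$ are incompatible extensions of
$K$.
\end{claim}

\begin{proof}
Toward a contradiction let $U$ be lf, and let $f_i:G_i\to U$ be embeddings
with a common restriction $f$ to $K$. All the elements
$\eps_k(t(x_\pi))$ are in $K$. So by \ref{next} and induction on $k$:
\begin{enumerate}
\item[$(*)_1$] $\eps_k(S_k(i,e))\subseteq G_i$ for all $k<\omega$, $i<2$
and $e\in E$.
\end{enumerate}
For $k<\omega$ and $p\in P$ let $o(k,p)$ be the order of
$f_0(\eps_k(a^0_p))\,f_1(\eps_k(a^1_p))$ in $U$ if both factors are
defined, and $1$ otherwise. As $E$ is rich, we can fix $e\in E$ such that
\begin{enumerate}
\item[$(*)_2$] $m_{k,\ell}(e)=o(k,p_{k,\ell}(e))$ for all $k,\ell$.
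\end{enumerate}
Let $F$ be the subgroup of $U$ generated by
$f_0(S_0(0,e))\cup f_1(S_0(1,e))$. It is finite. Say that $F$
\emph{reaches} $k$ when $f_i(\eps_k(S_k(i,e)))\subseteq F$ for both $i$.
So $F$ reaches $0$.
\begin{enumerate}
\item[$(*)_3$] If $F$ reaches $k$ and $\pi=\pi_k(e)$, then
$f(\eps_k(t(x_\pi)))\in F$.
\end{enumerate}
[Why? Fix $\ell$, and write $m=m_{k,\ell}(e)$, $p=p_{k,\ell}(e)$,
\[
a_i=f_i(\eps_k(a^i_p))\quad(i<2),\qquad
w_j=f(\eps_k(t(u_{\pi,\ell,j})))\quad(j\le2m).
\]
All these elements have square $1$, and $(a_0a_1)^m=1$ by $(*)_2$. By
\ref{lists}(1)(a) we have $a_0,a_1\in F$. Let $j<2m$, and let $i<2$ have
the parity of $j$. The corresponding entry in \ref{lists}(1)(b) equals
$a^i_p\,t(u_{\pi,\ell,j})\,a^i_p\,t(u_{\pi,\ell,j+1})$. Applying
$f_i\circ\eps_k$ gives $a_iw_ja_iw_{j+1}\in F$, hence $w_ja_iw_{j+1}\in F$.
Multiplying over $j$, we see that $F$ contains
\[
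(w_0a_0w_1)(w_1a_1w_2)\cdots(w_{2m-1}a_1w_{2m})
=w_0(a_0a_1)^mw_{2m}=w_0w_{2m}.
\]
The product of these elements over all $\ell$ is $f(\eps_k(t(x_\pi)))$.]
\begin{enumerate}
\item[$(*)_4$] If $F$ reaches $k$, then $F$ reaches $k+1$.
\end{enumerate}
[Why? For each $i$ apply $f_i\circ\eps_k$ to the inclusion in \ref{next},
and use $(*)_3$.]

So $F$ contains $f(\eps_k(t(x_{\pi_k(e)})))$ for every $k$. By \ref{K}
these elements are pairwise distinct, but $F$ is finite, a contradiction.
\end{proof}

\begin{conclusion}\label{many}
If $\cV$ is a test family for $\kappa$, then $K$ has $2^\kappa$ pairwise
incompatible lf extensions, each of cardinality
$\le(\kappa+|\cV|)^{\aleph_0}$. In particular Theorem \ref{amal} holds.
\end{conclusion}

\begin{proof}
Let $\langle E_\xi:\xi<\kappa\rangle$ be as in \ref{rich}. For
$A\subseteq\kappa$ let
\[
G_A=G\Bigl(\bigcup_{\xi\in A}E_\xi,\
\bigcup_{\xi\in\kappa\setminus A}E_\xi\Bigr).
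\]
It has the required cardinality, and it is lf by \ref{lf}. If
$\xi\in A\setminus A'$, then \ref{incomp} applies to $E_\xi$, $G_A$ and
$G_{A'}$. For Theorem \ref{amal} use \ref{test}(1).
\end{proof}

\section{Non-existence of universal members}

A group of cardinality $\beth_\omega$ may contain $2^{\beth_\omega}$
copies of $K$, so we cannot simply count embeddings of $K$. We first
enlarge our groups so that the image of $K$ is determined by less
information. In \cite{Sh1175} indecomposable groups serve this purpose;
here a direct argument is available.

\begin{claim}\label{guess}
If $\lambda\ge\beth_\omega$, then there are an infinite
$\rho<\beth_\omega$ and a set $\cS$ of at most $\lambda$ one-to-one
$\omega$-sequences from $\lambda$ such that every subset of $\lambda$ of
cardinality $\rho$ includes the range of a member of $\cS$.
\end{claim}

\begin{proof}
If $\lambda$ is a strong limit of cofinality $\aleph_0$, take
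$\rho=\aleph_1$ and all bounded one-to-one sequences. In general, take a
regular $\rho$ and a family as in \ref{facts}(2), and let $\cS$ consist of
the one-to-one sequences lying in a single member of the family. Then
$|\cS|\le\lambda\cdot\rho^{\aleph_0}=\lambda$. As $\rho$ is regular, a set
of cardinality $\rho$ meets some member of the family in $\rho$ points.
\end{proof}

\begin{claim}\label{count}
Assume $\beth_\omega\le\mu\le\lambda$, and $K$ has more than $\lambda$
pairwise incompatible lf extensions of cardinality $\le\mu$. Then no lf
group of cardinality $\le\lambda$ contains a copy of every member of
$\Klf_\mu$.
\end{claim}

\begin{proof}
Suppose $U$ is such a group, with its set of elements included in
$\lambda$. Every lf group of cardinality $\le\mu$ is a direct factor of a
member of $\Klf_\mu$, so it embeds into $U$. Let $\rho,\cS$ be as in
\ref{guess}, let $\langle g_n:n<\omega\rangle$ list $K$, and let $I$ be
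$\rho$ together with two new points $*_0,*_1$.

Let $G$ be one of the given extensions. Let $C$ be the group of functions
$I\to G$ which take values in $K$ at all but finitely many points. As $K$
is Boolean and $G$ is lf, $C$ is lf, and hence so is $C\rtimes\FSym(I)$.
In this group define:
\begin{enumerate}
\item[(a)] $\Delta(g)\in C$ for $g\in G$, with value $g$ at $*_0$ and
$*_1$, and $1$ elsewhere;
\item[(b)] $b_s\in C$ for one-to-one $s:\omega\to\rho$, with value $g_n$
at $s(n)$ for each $n$, and $1$ elsewhere;
\item[(c)] the transpositions $y_\xi=(\xi\ {*_0})$ for $\xi<\rho$, and
$h=({*_0}\ {*_1})$.
\end{enumerate}
These elements generate an lf group $G^+$ of cardinality
$\le\mu+\rho^{\aleph_0}=\mu$, and $\Delta$ embeds $G$ into $G^+$. Since
$hy_\xi h=(\xi\ {*_1})$, the computation at the end of the proof of
\ref{next} gives
\begin{enumerate}
\item[$(*)$] $\Delta(g_n)=(b_s\,b_s^{\,y})^{hyh}$, where $y=y_{s(n)}$.
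\end{enumerate}

Choose an embedding $f_G:G^+\to U$. The set $\{f_G(y_\xi):\xi<\rho\}$ has
cardinality $\rho$, so for some one-to-one $s$ we have
\[
\bigl(\langle f_G(y_{s(n)}):n<\omega\rangle,\ f_G(b_s),\ f_G(h)\bigr)
\in\cS\times U\times U.
\]
By $(*)$ this triple determines $(f_G\circ\Delta)\rest K$. There are at
most $\lambda$ triples, so two of the given extensions get the same one.
This contradicts their incompatibility.
\end{proof}

\begin{conclusion}\label{neg}
Let $\mu>\cf(\mu)=\aleph_0$ be a strong limit which fails clause (C) of
Theorem \ref{main}.

\noindent
1) $K$ has $2^\mu$ pairwise incompatible lf extensions of cardinality
$\le\mu$.

\noindent
2) Clause (B) of Theorem \ref{main} fails.
\end{conclusion}

\begin{proof}
1) Choose $\kappa_n\in\Theta$ increasing with limit $\mu$. For each $n$
take a family of $2^{\kappa_n}$ extensions of $K$ as in Theorem
\ref{amal}. Choose one group from each family and form the direct sum. We
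get $\prod_n2^{\kappa_n}=2^\mu$ lf extensions of $\bigoplus_nK\cong K$,
each of cardinality $\le\mu$. Two of them which differ in the $n$-th
summand are incompatible, because their $n$-th summands are incompatible
over the $n$-th copy of $K$.

\noindent
2) Apply \ref{count} to each $\lambda\in[\mu,2^\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $\chi=\beth_\alpha\le\lambda<2^\chi$, so $\alpha\ge\omega$. If
$\alpha$ is a limit ordinal of cofinality $\aleph_0$, then $\chi$ fails
clause (C), as there is no measurable cardinal below it. By \ref{neg}(2),
no member of $\Klf_\lambda$ contains copies of all members of $\Klf_\chi$,
so none is universal.

Otherwise $\chi^{\aleph_0}=\chi$. If $\lambda=\chi$, use \ref{facts}(1).
If $\lambda\ge\chi^+$, then \ref{test}(2) and \ref{many} give
$2^{\chi^+}>\lambda$ pairwise incompatible lf extensions of $K$, each of
cardinality $\le(\chi^+)^{\aleph_0}=\chi^+\le\lambda$. Now apply
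\ref{count} with $\mu=\lambda$.
\end{proof}

\section{Existence of universal members}

In Theorem \ref{main} the implication (A)$\Rightarrow$(B) is trivial, and
(B)$\Rightarrow$(C) is \ref{neg}(2). It remains to prove
(C)$\Rightarrow$(A). We first derive a compactness property from (C). The
argument is of the kind used by Kunen--Prikry \cite{KP71} and Ketonen
\cite{Ke72}.

A \emph{system} is a set of group equations and inequations in any number
of variables. It is \emph{solvable} when it has a solution in some lf
group.

\begin{claim}\label{compact}
Assume $\aleph_0<\kappa_*<\mu$, $\mu$ is a limit cardinal, and
$\Theta\cap[\kappa_*,\mu)=\emptyset$. Let $\Sigma$ be a system of
cardinality $<\mu$ whose subsystems of cardinality $\le\kappa_*$ are
solvable. Then $\Sigma$ is solvable.
\end{claim}

\begin{proof}
We use induction on $\theta=|\Sigma|$, and may assume $\theta>\kappa_*$.
\begin{enumerate}
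\item[$(*)$] There are an $\aleph_1$-complete ultrafilter $D$ on a set $I$
and subsystems $\Sigma_\beta$ $(\beta\in I)$ of cardinality $<\theta$ such
that $\{\beta:\varphi\in\Sigma_\beta\}\in D$ for every $\varphi\in\Sigma$.
\end{enumerate}
[Why? If $\cf(\theta)$ carries a uniform $\aleph_1$-complete ultrafilter,
write $\Sigma$ as an increasing union of $\cf(\theta)$ smaller subsystems.
Otherwise $\theta$ is singular. Let $D$ be a uniform $\aleph_1$-complete
ultrafilter on $\theta^+$. Write each $\beta<\theta^+$ as an increasing
union of sets $A_{\beta,j}$ $(j<\cf(\theta))$ of cardinality $<\theta$.
For $\gamma<\theta^+$, the map
$\beta\mapsto\min\{j:\gamma\in A_{\beta,j}\}$, defined for $\beta>\gamma$,
sends $D$ to an $\aleph_1$-complete ultrafilter on $\cf(\theta)$, which
cannot be uniform. So for some $j(\gamma)$ we have
$\{\beta:\gamma\in A_{\beta,j(\gamma)}\}\in D$. Some $j$ equals
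$j(\gamma)$ for $\theta^+$ ordinals $\gamma$. Index $\Sigma$ by $\theta$
of these ordinals, and let $\Sigma_\beta$ consist of the members whose
index is in $A_{\beta,j}$.]

By the induction hypothesis each $\Sigma_\beta$ has a solution in an lf
group $G_\beta$; give the remaining variables the value $1$. By \L o\'s'
theorem $\Sigma$ has a solution in $\prod_\beta G_\beta/D$. This group is
lf. Indeed, for any finite tuple from the product, $\aleph_1$-completeness
gives an $n$ such that for $D$-almost all $\beta$ its $\beta$-th
coordinates generate a group of order $n$, and this is a first order
property of the tuple.
\end{proof}

\begin{claim}\label{pos}
In Theorem \ref{main}, (C) implies (A).
\end{claim}

\begin{proof}
Fix $\kappa_*$ as in \ref{compact}. Choose $\mu_n<\mu$ with limit $\mu$
such that $\mu_0\ge\kappa_*$ and $\mu_{n+1}\ge2^{\mu_n}$. If $L$ is a
subgroup of both $H$ and $U$, say that $H$ \emph{embeds locally} into $U$
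over $L$ when every $H'\le H$ of cardinality $\le\kappa_*$ has an
embedding into $U$ which is the identity on $H'\cap L$.

\medskip\noindent
\underline{Stage A}: We choose an increasing sequence of lf groups $U_n$
of cardinality $<\mu$ such that:
\begin{enumerate}
\item[(a)] every lf group of cardinality $\le\mu_1$ embeds into $U_0$;
\item[(b)] if $L\le U_n$, $H\ge L$ is lf, $|H|\le\mu_{n+2}$, and $H$
embeds locally into $U_n$ over $L$, then $H$ embeds into $U_{n+1}$ over
$L$.
\end{enumerate}
For $U_0$ take a direct sum of at most $2^{\mu_1}$ groups. Given $U_n$,
choose a representative $(L,H)$ for each isomorphism type over $L$ of a
pair as in (b). There are at most $2^{|U_n|+\mu_{n+2}}<\mu$ of them. We
may assume that the sets $H\setminus L$ are disjoint from each other and
from $U_n$.

Take a variable for each element of the union of $U_n$ and these groups
$H$. Let $\Sigma$ consist of the multiplication tables of all these groups
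and the inequations saying that their non-trivial elements are $\ne1$. A
subsystem of cardinality $\le\kappa_*$ has a solution in $U_n$: use the
identity on $U_n$ and, for each $H$ separately, an embedding of a subgroup
$H'$ containing the elements of $H$ which are mentioned. By \ref{compact},
$\Sigma$ is solvable. The group generated by a solution serves as
$U_{n+1}$.

\medskip\noindent
\underline{Stage B}: Let $U=\bigcup_nU_n$, an lf group of cardinality
$\le\mu$. We show that any $G\in\Klf_\mu$ embeds into $U$. Write $G$ as an
increasing union of subgroups $G_n$ such that $|G_n|\le\mu_n$ and
\begin{enumerate}
\item[$(*)$] $G$ embeds locally into $G_{n+1}$ over $G_n$.
\end{enumerate}
[Why is this possible? For $H'\le G$ of cardinality $\le\kappa_*$, there
are at most $2^{\mu_n}$ possibilities for $H'\cap G_n$ together with the
isomorphism type of $H'$ over it. Put into $G_{n+1}$ one subgroup for each
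possibility which occurs, and also the first $\mu_{n+1}$ elements in a
fixed list of $G$ of length $\mu$.]

We choose embeddings $f_n:G_{n+1}\to U_n$ such that $f_{n+1}$ agrees with
$f_n$ on $G_n$. For $n=0$ use (a). Given $f_n$, identify $G_n$ with its
image. By $(*)$ and composition with $f_n$, the group $G_{n+2}$ embeds
locally into $U_n$ over $G_n$, so (b) gives $f_{n+1}$. Now
$\bigcup_n(f_n\rest G_n)$ embeds $G$ into $U$. In particular $|U|=\mu$,
and $U$ is universal.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Further conclusions}

A cardinal $\kappa>\aleph_0$ is \emph{$\aleph_1$-strongly compact} when
every $\kappa$-complete filter extends to an $\aleph_1$-complete
ultrafilter. By Usuba \cite{Us20}, following Ketonen \cite{Ke72}, this
holds iff every regular cardinal $\ge\kappa$ carries a uniform
$\aleph_1$-complete ultrafilter. So such a cardinal exists iff $\Theta$ is
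bounded.

\begin{conclusion}\label{large}
The following are equivalent:
\begin{enumerate}
\item[(a)] there is an $\aleph_1$-strongly compact cardinal;
\item[(b)] $\Klf_\mu$ has a universal member for every large enough strong
limit $\mu$ of cofinality $\aleph_0$;
\item[(c)] there is a bound on the cardinalities of families of pairwise
incompatible lf extensions of $K$.
\end{enumerate}
\end{conclusion}

\begin{proof}
If $\Theta$ is unbounded, then (c) fails by Theorem \ref{amal}. Also
arbitrarily large strong limit cardinals of cofinality $\aleph_0$ are
limits of members of $\Theta$, so (b) fails by Theorem \ref{main}.

If $\Theta\subseteq\kappa_*$, then (b) holds by Theorem \ref{main}. For
(c), assign to each lf group $G\ge K$ the set of isomorphism types over
$K$ of the groups $H$ with $K\le H\le G$ and $|H|\le\kappa_*$. There are
at most $2^{2^{\kappa_*}}$ such sets. Suppose $G_0,G_1$ get the same one.
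Consider the system describing embeddings of $G_0$ and $G_1$ which agree
on $K$. Each subsystem of cardinality $\le\kappa_*$ has a solution in
$G_0$, so the system is solvable by \ref{compact}.
\end{proof}

\begin{discussion}
1) Every infinite lf group has an existentially closed lf extension of the
same cardinality (see \cite{Sh312}). So Theorems \ref{main} and \ref{all}
hold also for the class of existentially closed lf groups.

\noindent
2) For $\mu$ as in \ref{neg}, the number $2^\mu$ in \ref{neg}(1) is the
largest possible, since there are only $2^\mu$ isomorphism types of groups
of cardinality $\le\mu$ with a distinguished $\omega$-sequence. So for
these $\mu$ and the trivial ideal $J$, the cardinal
$\lambda_{\mu,\aleph_0}(J,\mathbf K_{\rm lf})$ of
\cite[Question 0.22]{Sh312} is $(2^\mu)^+$.
\end{discussion}

Our method does not decide the other part of \cite[Problem 0.1]{Sh1175},
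because the groups of \ref{many} have cardinality at least
$2^{\aleph_0}$.

\begin{question}
1) Is it consistent that $\aleph_1<2^{\aleph_0}$ and $\Klf_{\aleph_1}$ has
a universal member?

\noindent
2) Can ``weakly compact'' be replaced by ``measurable'' in Theorem
\ref{all}?
\end{question}

\end{document}
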